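# A direct proof of the acyclic Gabriel theorem for tame coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jara, Merino and Navarro proved that an admissible subcoalgebra of the path coalgebra of an acyclic quiver is wild unless it is the path coalgebra of a quiver with relations. They deduced that every tame admissible subcoalgebra is of this form. We prove both statements directly from the definitions, using one explicit family of comodules. The proof uses no localization theory and neither half of the tame–wild dichotomy.

## 1. The theorem

Let $K$ be an algebraically closed field and $Q$ a quiver, possibly infinite. We identify vertices with trivial paths and write $qr$ for the path "first $r$, then $q$". The space $KQ$ with basis the paths is an algebra under concatenation. It is also a coalgebra, with
$$\Delta(p)=\sum_{p=qr}q\otimes r .$$
Let $\langle-,-\rangle$ be the bilinear form on $KQ$ for which the paths are orthonormal. A path $p$ *occurs* in $c\in KQ$ if $\langle c,p\rangle\neq0$.

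A subcoalgebra $C\subseteq KQ$ is *admissible* if it contains all vertices and arrows. A *relation ideal* is an ideal $\Omega$ of $KQ$ contained in the span of the paths of length at least two. The *path coalgebra of the quiver with relations* $(Q,\Omega)$ is $C(Q,\Omega)=\Omega^\perp$.

Comodules are right comodules, and $\mathcal M^C_f$ is the category of finite-dimensional ones. The *length vector* of such a comodule lists the multiplicities of its composition factors. For an algebra $B$, let $\operatorname{mod}B$ be the category of finite-dimensional right modules. As in [JMN2], we use Simson's definitions [S1, S2].

* $C$ is **tame** if for each length vector $v$ there are finitely many comodules $L$ with the following properties. Each $L$ is a free $K[t]$-module of finite rank with $K[t]$-linear coaction. All but finitely many isomorphism classes of indecomposables with length vector $v$ are represented by the fibres $L/(t-\lambda)L$, $\lambda\in K$.
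* $C$ is **wild** if there is an exact faithful $K$-linear functor $\operatorname{mod}B\to\mathcal M^C_f$ that preserves indecomposability and non-isomorphism. Here $B$ is the five-dimensional path algebra of the quiver with two vertices and three parallel arrows.

**Theorem.** *Let $Q$ be acyclic and let $C\subseteq KQ$ be an admissible subcoalgebra.*

1. *If $C$ is not the path coalgebra of a quiver with relations, then $C$ is wild.*
2. *If $C$ is tame, then $C=C(Q,\Omega)$ for the relation ideal $\Omega=C^\perp$.*

### Previous work

Simson [S2, Theorem 3.14(c)] showed that every admissible subcoalgebra has the form $C(Q,\Omega)$ when there are only finitely many paths between any two vertices. Jara, Merino and Navarro showed that this fails in general [JMN1]. They then proved the theorem above [JMN2, Theorem 7.2 and Corollary 7.3(a)]. Their proof uses:

* the criterion of [JMN1] for a subcoalgebra not to have the form $C(Q,\Omega)$;
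* a description of the quiver of a localized coalgebra $eCe$ [JMN2, Proposition 3.2];
* a characterization of colocalizing subcategories [JMN2, Proposition 3.7];
* the transfer of wildness along an exact Cohom functor [JMN2, Proposition 6.1];
* for part 2, Simson's theorem that a tame coalgebra is not wild [S2].

Iovanov later proved the full tame–wild dichotomy for coalgebras. He also showed that tameness and wildness can be tested on the localizations $eCe$ at finite sets of vertices [I, Theorem 4.6]. Applied to pairs of vertices, this gives another route to the theorem, but it rests on Drozd's tame–wild theorem [D]. I know of no other proofs.

### What is new

The contribution is the proof, which needs none of the results just listed. Everything is read off from the coefficients of paths. One short computation (Lemma 2) determines all morphisms in an explicit family of comodules. This family supplies both the functor needed for wildness and a direct contradiction to tameness. Beyond linear algebra, we use only two facts: any two elements of $K(t)$ are algebraically dependent over $K$, and a nonzero polynomial cannot vanish on all of $K^2$.

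The idea of looking at three independent elements between two vertices comes from [JMN2], where the bound in Proposition 4 appears as Remark 7.4. Encoding operators by their graph is classical. A related construction with quotients of projective modules, going back to Jans and Gabriel, is given by Bongartz [B, §3.1]. Comparing a two-parameter family with finitely many curves is the usual idea behind "wild implies not tame". In our family the two parameters are ratios of matrix entries, so no geometry of module varieties is needed.

## 2. Reduction to a pair of vertices

For a $C$-comodule $M$, write the coaction as
$$\rho(m)=\sum_{r\text{ a path}}D_r(m)\otimes r .$$
The subcomodules of $M$ are the subspaces stable under all the operators $D_r$. The comodule maps are the linear maps commuting with all $D_r$.

On $C$ itself, $D_r$ deletes the initial segment $r$: it sends $qr$ to $q$ and kills the paths that do not begin with $r$. Thus $D_sD_r=D_{sr}$ if $sr$ is defined, and $D_sD_r=0$ otherwise. For a vector space $W$, we make $W\otimes C$ a comodule through its second factor.

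Let $C_{xy}$ consist of the elements of $C$ that are linear combinations of paths from $x$ to $y$. The projection $D_x$ onto the paths starting at $x$ preserves $C$. By symmetry, so does the projection onto the paths ending at $y$. Hence $C=\bigoplus_{x,y}C_{xy}$.

**Lemma 1.** *The space $C^\perp$ is a relation ideal. If every $C_{xy}$ is finite-dimensional, then $C=C(Q,C^\perp)$.*

*Proof.* We have $\langle c,ab\rangle=\langle\Delta c,a\otimes b\rangle$ and $\Delta C\subseteq C\otimes C$, so $C^\perp$ is an ideal. No vertex or arrow occurs in its elements, since $C$ is admissible.

Clearly $C\subseteq C^{\perp\perp}$. Let $a\in KQ\setminus C$. For some $x,y$, the component $a_{xy}$ of $a$ on the paths from $x$ to $y$ is not in $C_{xy}$. Only finitely many paths occur in $a_{xy}$ and in the elements of $C_{xy}$. The form is nondegenerate on their span, so this span contains an element $w$ with $\langle C_{xy},w\rangle=0$ and $\langle a_{xy},w\rangle\ne0$. Then $w\in C^\perp$ and $\langle a,w\rangle\neq0$, so $a\notin C^{\perp\perp}$. ∎

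## 3. A family of comodules

From now on $Q$ is acyclic. Fix vertices $x\ne y$ and a nonzero finite-dimensional subspace $U\subseteq C_{xy}$. Put
$$N=\sum_{r\text{ nontrivial}}D_r(U).$$
Only finitely many summands are nonzero, so $N$ is a finite-dimensional subcomodule of $C$.

The paths occurring in elements of $N$ are proper final segments of paths from $x$ to $y$. They end at $y$ and, by acyclicity, do not start at $x$. In particular, $U\cap N=0$. Since the only path from $y$ to $y$ is the trivial one,
$$D_r(c)=\langle c,r\rangle\,y\qquad\text{for all }c\in U\oplus N\text{ and all paths }r\text{ ending at }y. \tag{1}$$
Taking $0\ne c\in U$ and a path $r$ occurring in $c$, we see that $y\in N$.

For a finite-dimensional space $W$ and any subspace $T\subseteq W\otimes U$, define
$$M(W,T)=T\oplus(W\otimes N)\ \subseteq\ W\otimes C .$$
This is a subcomodule. Indeed, $D_r$ maps $T$ into $W\otimes N$ if $r$ is nontrivial, and acts on $T$ as $0$ or $1$ if $r$ is a vertex.

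**Lemma 2.** *The comodule maps $M(W,T)\to M(W',T')$ are exactly the restrictions of the maps $g\otimes1$, where $g\colon W\to W'$ is linear and $(g\otimes 1)T\subseteq T'$. The restriction determines $g$.*

*Proof.* Each such restriction is a comodule map, and it determines $g$ because $y\in N$.

Conversely, let $\varphi$ be a comodule map. Any element of either comodule can be written as $m=\sum_r w_r\otimes r$, where $r$ runs over the paths ending at $y$. By (1),
$$D_r(m)=w_r\otimes y .$$
In particular, the images of $D_y$ on the two comodules are $W\otimes y$ and $W'\otimes y$. Hence $\varphi(w\otimes y)=g(w)\otimes y$ for a linear map $g\colon W\to W'$. For every $m\in M(W,T)$ and every $r$ ending at $y$, we now have
$$D_r(\varphi m)=\varphi(D_rm)=g(w_r)\otimes y .$$
So the coefficient of $r$ in $\varphi(m)$ is $g(w_r)$, that is, $\varphi(m)=(g\otimes1)m$. Finally,
$$(g\otimes 1)T\subseteq M(W',T')\cap(W'\otimes U)=T'. \qquad ∎$$

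## 4. Proof of the theorem

Since $C_{xx}=Kx$, the inequality $\dim C_{xy}\geq2$ forces $x\neq y$. Section 3 therefore applies in both propositions below.

**Proposition 3.** *If some $C_{xy}$ is infinite-dimensional, then for every finite-dimensional algebra $B$ there is an exact, fully faithful, $K$-linear functor $F\colon\operatorname{mod}B\to\mathcal M_f^C$. In particular, $C$ is wild.*

*Proof.* Let $b_0=1,b_1,\dots,b_n$ be a basis of $B$. Choose linearly independent elements $u_0,\dots,u_n\in C_{xy}$, and let $U$ be their span. For $W\in\operatorname{mod}B$, put
$$T_W=\Big\{\sum_{i=0}^n wb_i\otimes u_i\ :\ w\in W\Big\},\qquad F(W)=M(W,T_W),\qquad F(g)=g\otimes1 .$$
An element of $T_W$ is determined by its coefficient $w$ at $u_0$. Hence a linear map $g\colon W\to W'$ satisfies $(g\otimes1)T_W\subseteq T_{W'}$ if and only if $g(wb_i)=g(w)b_i$ for all $w$ and $i$. This says that $g$ is $B$-linear. By Lemma 2, $F$ is a fully faithful functor.

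As a vector space, $F(W)$ is naturally isomorphic to $W\oplus(W\otimes N)$, so $F$ is exact. A fully faithful linear functor preserves endomorphism algebras, and hence indecomposability. It also preserves non-isomorphism. ∎

**Proposition 4.** *If $C$ is tame, then $\dim C_{xy}\le 2$ for all $x,y$.*

*Proof.* Suppose that $U\subseteq C_{xy}$ has dimension three. The functionals $\langle-,p\rangle$, for paths $p$ from $x$ to $y$, span $U^*$. Choose three such paths $p_0,p_1,p_2$ whose functionals are coordinates on $U$. For $(a,b)\in K^2$, let $u\in U$ have coordinates $(1,a,b)$, and put
$$M_{a,b}=Ku\oplus N .$$
By Lemma 2 with $W=K$, this comodule has endomorphism algebra $K$, so it is indecomposable. The quotient $M_{a,b}/N$ is isomorphic to the simple comodule $Kx$, so all the $M_{a,b}$ have the same length vector $v$.

By (1), the operators $D_{p_0},D_{p_1},D_{p_2}$ kill $N$ and send $u$ to $y,\ ay,\ by$ respectively. Thus on $M_{a,b}$ we have
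$$D_{p_0}\neq0,\qquad D_{p_1}=aD_{p_0},\qquad D_{p_2}=bD_{p_0}. \tag{2}$$
These relations are preserved by isomorphisms. In particular, the $M_{a,b}$ are pairwise non-isomorphic.

Take the finitely many families $L$ that tameness provides for $v$, and fix a $K[t]$-basis of each. On each $L$, the operator $D_{p_i}$ is $K[t]$-linear, so it is given by a polynomial matrix $A_i(t)$. On $L/(t-\lambda)L$ it is given by $A_i(\lambda)$.

Suppose that $M_{a,b}\cong L/(t-\lambda)L$. By (2), some entry of $A_0(\lambda)$ is nonzero. Let $f_0,f_1,f_2\in K[t]$ be the entries of $A_0,A_1,A_2$ in that position. Then (2) gives
$$(a,b)=\left(\frac{f_1(\lambda)}{f_0(\lambda)},\ \frac{f_2(\lambda)}{f_0(\lambda)}\right).$$
Only finitely many triples $(f_0,f_1,f_2)$ arise in this way. For each of them, choose a nonzero $P\in K[X,Y]$ with $P(f_1/f_0,\,f_2/f_0)=0$ in $K(t)$.

By tameness, the product of these polynomials vanishes at all but finitely many points $(a,b)\in K^2$. Multiply it by $X-a$ for each exceptional point $(a,b)$. The result is a nonzero polynomial vanishing on all of $K^2$. This is impossible, since $K$ is infinite. ∎

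**Proof of the Theorem.** If $C\neq C(Q,C^\perp)$, then some $C_{xy}$ is infinite-dimensional by Lemma 1. So $C$ is wild by Proposition 3, which proves part 1. It is not tame by Proposition 4, which proves part 2. ∎

## 5. Two remarks

**Hypotheses.** The proof of part 1 works over any field, and the proof of part 2 over any infinite field. Acyclicity of $Q$ can also be weakened to the condition that $C_{zz}=Kz$ for every vertex $z$. Indeed, $C$ is stable under deleting initial and final segments. So if a path occurs in an element of $C$, each of its subpaths occurs in some element of $C$. Under the weaker condition, no such path visits a vertex twice, and this is all that we used.

**The correspondence with ideals.** As printed, [JMN2, Corollary 7.3(b)] says that for acyclic $Q$ the map $\Omega\mapsto C(Q,\Omega)$ is a bijection from all relation ideals to all admissible subcoalgebras. This needs a restriction, because [JMN2, Example 7.1] shows that the map need not be onto. Part 2 of the Theorem immediately gives the following correct form.

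*The maps $C\mapsto C^\perp$ and $\Omega\mapsto C(Q,\Omega)$ are inverse bijections between the tame admissible subcoalgebras and the relation ideals $\Omega$ such that $\Omega=\Omega^{\perp\perp}$ and $C(Q,\Omega)$ is tame.*

The condition $\Omega=\Omega^{\perp\perp}$ cannot be dropped. Take the ladder quiver with arrows $x_i\to x_{i+1}$, $x_i\to y_i$ and $y_{i+1}\to y_i$ for $i\ge0$. Let $\Omega'$ be spanned by the paths of length at least two from some $x_i$ to some $y_j$. Let $\Omega\subsetneq\Omega'$ be spanned by the differences of two such paths with the same endpoints. Both are relation ideals. There are infinitely many such paths from each $x_i$ to each $y_j$, while elements of $KQ$ are finite sums. Hence $C(Q,\Omega)=C(Q,\Omega')$. This is a string coalgebra, and string coalgebras are tame [S2, Section 6].
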